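\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Weighing condensed matter:\\ A bound on slow excitations at all momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Condensed matter can be classified by the spacetime symmetries it breaks, but symmetry alone does not say which of the resulting effective theories can emerge from a relativistic quantum field theory. We derive a non-perturbative inequality that addresses this question. In a homogeneous and isotropic equilibrium state, the enthalpy density $\rho+p$ bounds the spectral weight of the stress-energy tensor at spacelike momenta, separately for each value of the invariant momentum transfer. This extends the Goldstone sum rule for broken boosts from zero momentum to all momenta. The inequality follows from positivity, microcausality and the light-cone limit of the operator product expansion, with no vacuum subtraction and no assumption about Regge behavior. It is optimal: ideal gases saturate it at every momentum. It implies a positivity bound on the next-to-leading operators of a superfluid with any equation of state, excludes the ghost condensate, and limits the cutoff of subluminal scalar modes in a superfluid. The same argument excludes framids of both types, whatever their speeds. Together with a short observation about galileids, this reduces the eight patterns of Nicolis, Penco, Piazza and Rattazzi to the four seen in Nature.
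}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

An excitation that travels more slowly than light needs a medium to be slow with respect to. In non-relativistic physics the medium also sets a budget for such excitations. If $\sigma$ is the spectral function of the mass density and $\rho_m$ is the mean mass density, then \cite{PN}
\be \label{fsum}
\int \frac{d\omega}{2\pi}\, \omega \, \sigma(\omega, q) = \rho_m \, q^2 \; .
\ee
This is the $f$-sum rule. It holds at every momentum $q$ and for arbitrarily strong interaction potentials. Its integrand is positive, so whatever weight one excitation takes is unavailable to the others.

In a relativistic theory the budget seems to be lost. The mass density becomes the energy density, whose vacuum fluctuations add a quadratically divergent term, $q^4 \int \omega \, d\omega$, to the left-hand side. One can subtract the vacuum, but the integrand then has no definite sign. What survives is the limit $q \to 0$, with the enthalpy density
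\be
w \equiv \rho + p
\ee
in place of $\rho_m$. That limit is the Goldstone theorem for spontaneously broken boosts \cite{AN,KMPR}.

This loss matters for the classification of condensed matter by Nicolis, Penco, Piazza and Rattazzi \cite{zoo}. They found eight ways to break boosts while keeping some form of homogeneity and isotropy. Four are familiar: superfluids of types I and II, solids, and supersolids. Two more, the {\it framids}, have gapless modes with arbitrary speeds and yet $w=0$. The last two, the {\it galileids}, were found in examples to be unstable or to have an inhomogeneous stress-energy tensor. Ref.~\cite{zoo} left open why framids are not seen and whether the troubles of galileids are general, and the recent review \cite{review} still treats framids as possible in principle. The zero-momentum sum rule cannot decide the matter, because a framid satisfies it as $0=0$. The same goes for the ghost condensate \cite{ghost}.

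In this paper we recover the budget at all momenta. Take a null vector $n^\mu=(1,\hat n)$ and let $\sigma_{nn}$ be the spectral function of $T_{nn} \equiv T_{\mu\nu}n^\mu n^\nu$. We will show that for every $\vec q \perp \hat n$
\be \label{main}
\boxed{\;\int_{-\infty}^{\infty} \frac{d\omega}{2\pi}\; \omega \; \sigma_{nn}\big(\omega, \; \vec k = \omega \hat n + \vec q \,\big) \; \le \; (\rho+p) \, q^2 \;}
\ee
Along the integration line $k^2-\omega^2=q^2$ is fixed and positive. The vacuum has no weight there, so nothing has to be subtracted and the integrand is positive. As $q$ varies, these lines sweep out all excitations with phase velocity below the speed of light. No effective theory enters the derivation, so the bound also covers thermal states and Fermi liquids, which lie outside the classification of \cite{zoo}.

Eq.~\eqref{main} has several ancestors. Turning an equal-time commutator into a sum rule at fixed virtuality by an infinite boost is an old idea from current algebra \cite{FF,DJT}. Applied formally to the null-plane commutators of \cite{CS}, it would give \eqref{main} as an equality. The difficulty is that such manipulations depend on the behavior of correlators in the Regge limit \cite{KKSZ}, and null-plane commutators can be divergent \cite{BBM}. The known sum rules for deep inelastic scattering off a plasma \cite{HIM,CHMT} or with gravitons \cite{KKPZ} hold for asymptotically large $q$. Sum rules at fixed spatial momentum involve subtractions \cite{GS}, as do their boosted versions \cite{SBBT}. Closest to us in spirit is ref.~\cite{CJS}, which obtained positivity bounds for conformal superfluids from dispersion relations along timelike lines in momentum space (see \cite{CLSZ,CMM,PS} for further developments). The new step here is to tilt such a line toward the light cone while keeping a smooth frequency cutoff, scaled so that the vacuum contribution disappears. Positivity then does the job usually assigned to a Regge assumption.

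We derive \eqref{main} in sect.~\ref{sec:bound} and show that it is optimal in sect.~\ref{sec:optimal}. We then ask which of the eight patterns survive (sect.~\ref{sec:zoo}) and what the bound implies for the effective theory of a superfluid (sect.~\ref{sec:eft}). We work in four dimensions, with mostly plus signature.

\section{A bound on the spacelike spectrum}\label{sec:bound}

For Hermitian local operators $A$ and $B$ we write
\be
\sigma_{AB}(\omega,\vec k)=\int d^4x \; e^{i\omega t-i\vec k\cdot\vec x}\,\langle [A(x),B(0)]\rangle \; , \qquad \sigma_A\equiv\sigma_{AA} \; .
\ee
Correlators are assumed to be tempered distributions.

\subsection{Three assumptions}

\begin{enumerate}
\item {\it Equilibrium.} As in \cite{zoo}, the state is invariant under translations $\bar P_\mu$ and rotations $\bar J_i$, which can differ from the Poincar\'e ones by additional generators. These additional generators commute with $T^{\mu\nu}$, and the state is a ground state or a thermal state of $\bar P_0$. For \eqref{main} we need only two consequences: correlators of $T^{\mu\nu}$ are homogeneous and isotropic, and
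\be \label{pos}
\omega\,\sigma_{AB}(\omega,\vec k)\ \ge\ 0
\ee
as a matrix-valued measure.\footnote{We never use clustering. A real crystal is therefore covered after averaging over its position and orientation.}

\item {\it Locality.} Local operators commute at spacelike separation. The stress-energy tensor is symmetric and conserved, and its integrals generate the Poincar\'e transformations of local operators.

\item {\it Light-cone dominance.} Consider a frame moving along $x^3$ with speed $\beta$ and Lorentz factor $\gamma$, and use primes for its coordinates and tensor components. Zoom in on the commutator of two energy densities at a scale $\ell$ in that frame:
\be \label{D}
D_{\gamma,\ell}(y)\equiv \ell^{\,8}\,\big\langle \big[T'^{00}(x'=\ell y),\,T'^{00}(0)\big]\big\rangle \; .
\ee
We assume that for each fixed length $L$
\be \label{LC}
D_{\gamma,\,L/\gamma}\ \longrightarrow\ D_* \qquad \mbox{as } \gamma\to\infty \; ,
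\ee
in the sense of distributions, with $D_*$ independent of $L$.
\end{enumerate}

The third assumption is our only input from the UV. A region of size $\ell=L/\gamma$ in the moving frame is, in the lab, a thin sliver around a null segment of length of order $L$. So \eqref{LC} says that the leading singularity on the light cone is that of the vacuum of the UV fixed point. This is what the operator product expansion predicts. An operator of dimension $\Delta$ and spin $J$ has an expectation value at most of order $\gamma^J$ in the moving frame, and contributes to \eqref{D} as
\be
\ell^{\Delta}\gamma^J=L^J\,\ell^{\Delta-J} \; .
\ee
Unitarity gives $\Delta-J\ge1$ for every operator other than the identity \cite{Mack}, and relevant couplings only add positive powers of $\ell$. This term-by-term reasoning is not a proof, which is why we list \eqref{LC} as an assumption. The same light-cone expansion underlies deep inelastic scattering and the derivation of the averaged null energy condition in \cite{HKT}.

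\subsection{The $f$-sum rule in a moving frame}

Choose a smooth, real, even function $\hat f(\tau)$ supported in $[-1,1]$, whose Fourier transform $f$ obeys
\be
f\ge0 \; , \qquad f(0)=1 \; .
\ee
The convolution of an even bump function with itself will do. Let $\sigma'(E,q)$ be the spectral function of $T'^{00}$ at energy $E$ and momentum $(q,0,0)$ in the moving frame, and define
\begin{align}
I(q)&\equiv\int\frac{dE}{2\pi}\,E\,f(E\ell)\,\sigma'(E,q) \nonumber \\
&=\int d^4x'\,F(t')\,e^{-iqx'^1}\; i\partial_{t'}\big\langle[T'^{00}(x'),T'^{00}(0)]\big\rangle \; , \label{I}
\end{align}
where $F(t')=\ell^{-1}\hat f(t'/\ell)$. By locality the last integrand is supported in $|\vec x\,'|\le|t'|\le\ell$. Thus $I$ is an entire function of $q$. It is also even, because the commutator is odd under $x'\to-x'$.

Its quadratic term is fixed by symmetry, as in \cite{AN,KMPR}. We drop the primes for this paragraph. Using $\partial_tT^{00}=-\partial_jT^{0j}$, integrating by parts, and sending $x\to-x$ with the help of translational invariance, we get
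\be
I(q)=-q\int d^4x\,F(t)\,e^{iqx^1}\big\langle[T^{00}(x),T^{01}(0)]\big\rangle \; .
\ee
Now expand the exponential, with $\int d^3x\,T^{00}=H$ and $\int d^3x\,x^1T^{00}=K^1+tP^1$. The commutators with $H$ and $P^1$ are derivatives of $\langle T^{01}\rangle$, and vanish. The boost acts as $[K^1,T^{01}(0)]=i\,(T^{00}+T^{11})(0)$.

Restoring the primes, we find that the quadratic term is
\be \label{quad}
q^2\,\langle T'^{00}+T'^{11}\rangle=q^2\big[(\gamma^2w-p)+p\big]=\gamma^2\,w\,q^2 \; .
\ee
To treat the rest, write $\cos z=1-\frac12z^2+z^4g(z)$, with $g$ entire. Changing variables to $y=x'/\ell$ in \eqref{I} gives the exact identity
\be \label{exact}
I(q)=\gamma^2w\,q^2+\frac{q^4}{\ell^2}\,R_{\gamma,\ell}(q\ell) \; ,
\ee
where
\be \label{R}
R_{\gamma,\ell}(\xi)=-i\int d^4y\;\frac{d\hat f}{d\tau}(y^0)\,(y^1)^4\,g(\xi y^1)\,D_{\gamma,\ell}(y) \; .
\ee
The second term in \eqref{exact} contains the quadratic divergence mentioned in the Introduction. The point of the moving frame is that the first term grows like $\gamma^2$, while the divergence, being a property of the vacuum, does not.

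\subsection{Tilting toward the light cone}

In the lab, the momenta probed by $I(q)$ are
\be
\omega=\gamma E \; , \qquad \vec k=(q,0,\beta\omega) \; ,
\ee
and $T'^{00}=\gamma^2\,T_\beta$, with $T_\beta\equiv T^{00}-2\beta T^{03}+\beta^2T^{33}$. Setting $\ell=L/\gamma$ and dividing \eqref{exact} by $\gamma^2$, we obtain
\be \label{master}
\int\frac{d\omega}{2\pi}\,\omega\,f\Big(\frac{\omega L}{\gamma^2}\Big)\,\sigma_{T_\beta}(\omega;\,q,0,\beta\omega)=w\,q^2+\frac{q^4}{L^2}\,R_{\gamma,L/\gamma}\Big(\frac{qL}{\gamma}\Big) \; .
\ee
By \eqref{pos}, the integrand is non-negative.\footnote{After smearing in $E$, locality makes a spectral function smooth in the spatial momenta of the moving frame. The restriction to our line therefore exists, and inherits positivity.}

We now send $\gamma\to\infty$ at fixed $L$. Only the compact region $|\vec y\,|\le|y^0|\le1$ matters in \eqref{R}. There the test function converges with all its derivatives as $\xi=qL/\gamma\to0$, and $D_{\gamma,L/\gamma}$ converges by \eqref{LC}. Hence, uniformly for bounded $q$,
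\be \label{Rstar}
R_{\gamma,L/\gamma}(qL/\gamma)\ \longrightarrow\ R_*\equiv-\frac{i}{24}\int d^4y\;\frac{d\hat f}{d\tau}(y^0)\,(y^1)^4\,D_*(y) \; ,
\ee
a finite number that does not depend on $L$.

On the left of \eqref{master}, insert a continuous, compactly supported function $0\le\theta(\omega)\le1$. This can only decrease the integral. Then multiply both sides by a smooth function $\varphi(q)\ge0$, with compact support in $q>0$, and integrate over $q$. By isotropy, the left-hand side becomes the integral of the measures $\omega\sigma_{AB}(\omega,k)$ against continuous functions of $\omega$ and $k=(q^2+\beta^2\omega^2)^{1/2}$. These functions have support in a fixed compact set, and they converge uniformly as $\gamma\to\infty$, since $\beta\to1$, $T_\beta\to T_{nn}$ and $f\to1$. So
\be
\int dq\,\varphi(q)\int\frac{d\omega}{2\pi}\,\theta(\omega)\,\omega\,\sigma_{nn}(\omega,\omega\hat n+\vec q\,)\ \le\ \int dq\,\varphi(q)\Big[w\,q^2+R_*\frac{q^4}{L^2}\Big] \; .
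\ee
The left-hand side no longer depends on $L$, so we can send $L\to\infty$. Finally we let $\theta$ increase to $1$ and use monotone convergence. Since $\varphi$ is arbitrary, this proves \eqref{main}, as an inequality between measures in $q$.

\subsection{Helicities}

For applications it is convenient to refer components to $\vec k$ rather than to $\hat n$. Let $\parallel$ be the direction of $\vec k$, and $a$, $b$ two orthogonal directions, with $a$ in the plane of $\vec k$ and $\hat n$. On the integration line $\hat n_\parallel=\omega/k$ and $\hat n_a=q/k$. Conservation gives $T^{\parallel\nu}=(\omega/k)\,T^{0\nu}$, and therefore
\be
T_{nn}=\frac{q^2}{k^2}\Big[\,O_0-\frac{2q}{k}\,O_1+O_2\Big] \; ,
\ee
where
\be
O_0=T^{00}-T^{\parallel\parallel}+\tfrac12(T^{aa}+T^{bb}) \; , \qquad O_1=T^{0a} \; , \qquad O_2=\tfrac12(T^{aa}-T^{bb}) \; .
\ee
These have helicity $0$, $\pm1$ and $\pm2$, so they do not interfere. Calling their spectral functions $\sigma_{0}$, $\sigma_1$ and $\sigma_2$, we can rewrite the bound as
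\be \label{hel}
\frac{q^2}{\pi}\int_0^\infty\frac{\omega\,d\omega}{k^4}\Big[\sigma_0+\frac{4q^2}{k^2}\,\sigma_1+\sigma_2\Big]_{k^2=\omega^2+q^2}\ \le\ \rho+p \; .
\ee
Each of the three terms is positive. In particular, $\int^\infty d\omega\,\sigma_2/\omega^3$ converges at fixed virtuality. This is a Froissart-like bound on the absorption of virtual gravitons by a medium. Convergence of this kind is normally an input to dispersive arguments, whereas here it is an output. Notice also that the usual improvement term $(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)O$ drops out, because $n\cdot\partial$ vanishes on the integration line.

\section{Can the bound be improved?}\label{sec:optimal}

It cannot, at any $q$. Consider an ideal gas of particles of spin $0$ or $\frac12$ and any mass, with equilibrium occupation numbers $\nu_{\vec P}$. For a particle of energy $E_P$ let $P_-=E_P-\hat n\cdot\vec P$. On our line $T_{nn}$ conserves $P_-$, so it cannot create pairs. Its one-particle matrix element is $2P_-^2$, diagonal in light-front helicity. The mass-shell conditions for absorption and emission fix the frequency to be
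\be
\omega_\pm=\frac{2\vec P\cdot\vec q\pm q^2}{2P_-} \; ,
\ee
each with a Jacobian $1/(2P_-)$. Terms quadratic in $\nu$ cancel in the commutator, and we are left with
\begin{align}
\int\frac{d\omega}{2\pi}\,\omega\,\sigma_{nn}&=\sum_{\rm species}\int\frac{d^3P}{(2\pi)^3\,2E_P}\,\nu_{\vec P}\,\frac{4P_-^4}{2P_-}\,(\omega_+-\omega_-) \nonumber \\
&=q^2\sum_{\rm species}\int\frac{d^3P}{(2\pi)^3}\,\nu_{\vec P}\,\frac{P_-^2}{E_P}=w\,q^2 \; .
\end{align}
The bound is saturated for all $q$. For a degenerate Fermi gas this is done entirely by the particle-hole continuum.

It is instructive to see how the phases of \cite{zoo} spend their budget at small $q$. A mode of speed $c<1$ contributes $\sigma_m=2\pi\,r\,k^2\,\delta(\omega^2-c^2k^2)$ at positive frequency, for some constant $r$. On its shell $q^2/k^2=1-c^2$. It then adds $r$ to the left of \eqref{hel} if $m=0$ or $2$, and $4(1-c^2)\,r$ if $m=1$.

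In a solid with displacement field $\vec u$, the kinetic term is $\frac12w\,\dot{\vec u}^{\,2}$, and to linear order
\be
\delta T^{00}=-w\,\vec\nabla\cdot\vec u \; , \qquad T^{0i}=w\,\dot u^i \; , \qquad T^{\langle ij\rangle}=-2w\,c_T^2\,\partial^{\langle i}u^{j\rangle} \; ,
\ee
where the angular brackets denote the symmetric traceless part. For the longitudinal phonon $O_0=(1-2c_T^2)\,\delta T^{00}$, so that $r=(1-2c_T^2)^2w$. For the transverse one $r=c_T^2\,w$. The total is
\be
\big[(1-2c_T^2)^2+4c_T^2(1-c_T^2)\big]\,w=w \; .
\ee
For a superfluid we set $c_T=0$, and the single phonon takes everything. In the $|\Phi|^4$ model at tree level it keeps doing so at all $q$ (appendix \ref{app:pp}).

The inequality can also be strict. Eq.~\eqref{master} is an identity, but some of its weight may escape to $\omega=\infty$ as $\gamma\to\infty$. This happens for a free massless scalar with $\phi=\mu t$. There $w=\mu^2$, the phonon is exactly luminal, and the left-hand side of \eqref{main} vanishes.

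\section{Which of the eight patterns survive?}\label{sec:zoo}

\subsection{Framids}

Framids of both types have a vector order parameter with $\langle A^\mu\rangle=\delta^\mu_0$, whose spatial components are, to linear order, the Goldstone fields of the boosts. For type II we can take $A^\mu\propto\epsilon^{\mu\nu\rho\sigma}\epsilon_{abc}A^a_\nu A^b_\rho A^c_\sigma$. We need two properties of their effective theories \cite{zoo}. The first is that $w=0$ (see \cite{KN} for quantum corrections). The second is that the Goldstones have a two-derivative gradient energy and non-zero speeds.\footnote{For type II the symmetries also allow a one-derivative term. It contains $\vec\theta\cdot\vec\nabla\times\vec\theta$, where $\vec\theta$ are the Goldstones of rotations. This has no definite sign and dominates at long distances, so it must be absent if the framid is a ground state.} The static susceptibility of $A^1$ at momentum $(q,0,0)$ then behaves as
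\be \label{chi}
\chi(q)\simeq\frac{1}{M^2q^2} \qquad (q\to0) \; ,
\ee
with $M^2>0$. For type I, $M^2=M_2^2+M_3^2$ in the notation of \cite{zoo}.

It is known that most type-I framids are classically unstable in boosted frames, with the luminal sigma model as a notable exception \cite{CDGT}. Luminal modes also escape \eqref{main}, as we just saw. They do not escape \eqref{exact}, which holds at finite $\gamma$. We combine it with a version of Bogoliubov's inequality.

Along the same line as in \eqref{I}, define
\be
J(q)=\int\frac{dE}{2\pi}\,f(E\ell)\,\sigma_{T'^{00}A^1} \; , \qquad X(q)=\int\frac{dE}{2\pi}\,\frac{f(E\ell)}{E}\,\sigma_{A^1} \; .
\ee
In a framid $\bar P_\mu=P_\mu$, so \eqref{pos} applies to $A^1$ as well. The Cauchy--Schwarz inequality gives
\be \label{CS}
|J(q)|^2\le I(q)\,X(q) \; .
\ee
We evaluate the three factors as $q\to0$, at fixed $\gamma$ and $\ell=L/\gamma$.

The expansion that led to \eqref{quad} gives $J=-iq\,\langle[K'^1,A^1]\rangle+O(q^2)$. Since $\langle A'^0\rangle=\gamma$, we have $|J|=\gamma|q|+O(q^2)$. Next, \eqref{exact} with $w=0$ gives
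\be
I=\gamma^2\,\frac{q^4}{L^2}\,R_{\gamma,L/\gamma}(0)+O(q^6) \; .
\ee
Finally, in position space
\be
X(q)=i\int d^4x\;s(t'/\ell)\,e^{-iqx^1}\,\langle[A^1(x),A^1(0)]\rangle \; , \qquad s(\tau)\equiv\int_0^\tau d\tau'\hat f(\tau') \; .
\ee
The function $s$ is a smoothed version of $\frac12\,{\rm sign}\,\tau$. Inside the light cone the sign of time is the same in all frames, so changing $\gamma$ changes the integrand only in a compact region. The result is a term analytic in $q$.\footnote{Because the speeds are non-zero, the retarded function is regular at $\omega=0$, $q\neq0$. So there is no weight at $E=0$ in \eqref{CS}, and $X$ does not depend on how the integral is regulated at late times.} At $\gamma=1$, $X$ is the static susceptibility up to contact terms. Thus $X=\chi(q)+O(1)$ for every $\gamma$.

Inserting these three results in \eqref{CS} and taking $q\to0$, we find
\be
M^2\ \le\ \frac{R_{\gamma,L/\gamma}(0)}{L^2} \; .
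\ee
As $\gamma\to\infty$ the right-hand side tends to $R_*/L^2$, and $L$ is arbitrary. This contradicts $M^2>0$. {\it No framid, of either type and with any speeds, arises in a theory that obeys our three assumptions.}

\subsection{Galileids}

In the patterns numbered 3 and 5 in \cite{zoo}, $\bar P_i=P_i+Q_i$ and $\bar J_i=J_i$. The algebra then requires
\be \label{JQ}
[J_i,Q_j]=i\epsilon_{ijk}Q_k \; .
\ee
Our bound does not apply to such a system unless $T^{\mu\nu}$ commutes with $Q_i$. Let us see what happens if it does.

Let $O$ be a local operator, so that $[Q_j,O]$ is a local operator at the same point. By locality, the action of $J_i$ on both can be computed with a single smeared integral $\tilde J_i$ of $\epsilon_{ijk}x^jT^{0k}$ over a bounded region. Since $[Q_j,\tilde J_i]=0$,
\be
[Q_j,[J_i,O]]=[Q_j,[\tilde J_i,O]]=[\tilde J_i,[Q_j,O]]=[J_i,[Q_j,O]] \; .
\ee
The Jacobi identity and \eqref{JQ} now give $[Q_k,O]=0$.

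There are thus two options. Either the stress-energy tensor is not invariant under $Q_i$, and so is not a homogeneous operator with respect to $\bar P_i$, or no local operator is charged under $Q_i$. The first is the option taken by galileons. The second is taken, for instance, by an ordinary superfluid written in terms of a two-form gauge field \cite{HNP}, where $Q_i$ shifts the gauge potential by a constant. In that case no local operator distinguishes $\bar P_i$ from $P_i$. Notice that this dichotomy concerns the operator $T^{\mu\nu}$. It does not forbid a homogeneous expectation value in the first case.

Table \ref{tab} collects the results of this section.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf Patterns of \cite{zoo}} & {\bf Status under our assumptions} \\
\hline
1, 4: framids & excluded \\
\hline
3, 5: galileids & $Q_i$ acts trivially on all local operators \\
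\hline
2, 6: superfluids & allowed, subject to \eqref{main} \\
\hline
7, 8: solids, supersolids & allowed, subject to \eqref{main} \\
\hline
\end{tabular}
\end{center}
\caption{\it \small The eight patterns. The last two rows are those realized in Nature.}
\label{tab}
\end{table}

\section{Constraints on superfluids}\label{sec:eft}

At lowest order in derivatives the phonons already exhaust the budget. This makes the bound restrictive at higher orders.

\subsection{Beyond leading order}

Consider a type-I superfluid at zero temperature, with phase $\psi$ and sound speed $0<c<1$. Let $X=-(\partial\psi)^2$ and $u_\mu=-\partial_\mu\psi/\sqrt X$. We denote by $a_\mu$ the acceleration of $u^\mu$, by $\Theta_{\mu\nu}$ the extrinsic curvature of the surfaces of constant $\psi$, and by $\Theta$ its trace. Up to two derivatives beyond leading order, the covariant Lagrangian is
\be \label{NLO}
{\cal L}=P(X)+\lambda_1\,\Theta^2+\lambda_2\,\Theta_{\mu\nu}\Theta^{\mu\nu}+\lambda_3\,a_\mu a^\mu+\lambda_4\,{\cal R} \; ,
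\ee
where ${\cal R}$ is the Ricci scalar and the $\lambda_i$ are functions of $X$.\footnote{This is the general case. The Raychaudhuri equation removes ${\cal R}_{\mu\nu}u^\mu u^\nu$. Field redefinitions remove the terms with one extra derivative, and trade $u\cdot\partial X$ for $\Theta$.} In appendix \ref{app:pp} we compute the contribution of the phonon to the left-hand side of \eqref{main}:
\be \label{Z}
Z(q)=w\,q^2-\frac{2q^4}{(1-c^2)^2}\Big\{\lambda_1+\big[(1-c^2)^2+c^4\big]\lambda_2+c^4\lambda_3\Big\}+\dots
\ee
Further derivatives and phonon loops enter at order $q^6$, up to logarithms. All other states contribute positively. Therefore
\be \label{lambda}
\lambda_1+\big[(1-c^2)^2+c^4\big]\,\lambda_2+c^4\,\lambda_3\ \ge\ 0 \; .
\ee
This holds for any equation of state, and however strongly coupled the microscopic theory is. It constrains the phonon's matrix element of $T^{\mu\nu}$, which contains more information than its dispersion relation.

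As a check, integrating out the radial mode of a complex scalar generates a term $(\partial X)^2$. This is proportional to $a_\mu a^\mu-c^4\Theta^2$ on the leading equation of motion, and saturates \eqref{lambda}. For a conformal superfluid, $c^2=\frac13$, the bound says that the square of the traceless part of $\Theta_{\mu\nu}$ has a non-negative coefficient. The conformal case, in three dimensions, is the one studied in \cite{CJS}.

\subsection{The ghost condensate}

The ghost condensate \cite{ghost} sits at $P'(X)=0$, where $w=0$ and $c=0$. The expansion \eqref{Z} does not apply there, but a direct computation is easy. At long distances
\be
{\cal L}=\tfrac12M^4\dot\pi^2-\tfrac12\bar M^2(\nabla^2\pi)^2 \; , \qquad \delta T^{00}=M^4\dot\pi \; ,
\ee
and the dispersion relation is $\omega_k^2=\bar M^2k^4/M^4$. The momentum density and the anisotropic stress carry more derivatives, so $T_{nn}\simeq\delta T^{00}$ and $k\simeq q$. The weight of the mode is
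\be
Z(q)\simeq M^4\,\omega_q^2=\bar M^2q^4 \; .
\ee
Stability of the mode needs $\bar M^2>0$, while \eqref{main} needs $Z=0$. So the ghost condensate has no completion obeying our assumptions. The conflict occurs at arbitrarily small $q$, well inside the regime of validity of the effective theory.

\subsection{Slow modes need enthalpy}

At the next order, $q^6$, we meet pairs of gapless quanta. Suppose that a superfluid at zero temperature supports $N$ real scalar modes $\phi$ of speed $c_\phi<1$, with
\be \label{spect}
{\cal L}=\tfrac12\big[(u\cdot\partial\phi)^2-c_\phi^2\,(g^{\mu\nu}+u^\mu u^\nu)\,\partial_\mu\phi\,\partial_\nu\phi\big] \; .
\ee
Suppose also that interactions and higher derivatives are small corrections for momenta below $\Lambda$. The helicity-2 channel is then model independent, because the phonon cannot be exchanged in it. At leading order (appendix \ref{app:pairs})
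\be \label{pairs}
\sigma_2=\frac{N}{960\pi\,c_\phi^3}\,\big(\omega^2-c_\phi^2k^2\big)^2 \; , \qquad c_\phi k<\omega<c_\phi\Lambda \; .
\ee
Part of this continuum is spacelike, and has to be paid for. Take $q^2=\frac14(1-c_\phi^2)\,c_\phi^2\Lambda^2$ in \eqref{hel}, and keep only the window $\frac12c_\phi^2\Lambda^2<\omega^2<c_\phi^2\Lambda^2$. There $q^2/k^2\le\frac12(1-c_\phi^2)$, so that $\omega^2/k^2-c_\phi^2\ge\frac12(1-c_\phi^2)$. Since $\int\omega\,d\omega=\frac14c_\phi^2\Lambda^2$ over the window, we get
\be \label{species}
\rho+p\ \ge\ \frac{N\,c_\phi\,(1-c_\phi^2)^3}{61440\,\pi^2}\;\Lambda^4 \; ,
\ee
to leading order in the small corrections. We have not optimized the numerical factor. The bound does not depend on how the modes couple to the phonon, nor on the phonon's own kinetic terms. As a superfluid approaches $\rho+p=0$, every scalar of the form \eqref{spect} must either become luminal or lose its range of validity.

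\section{Summary and discussion}

We have supplemented the symmetry classification of condensed matter with a quantitative, non-perturbative constraint. The main points are the following.

\begin{itemize}
\item[(1)] In a homogeneous and isotropic equilibrium state, $\rho+p$ bounds the spacelike spectral weight of the stress-energy tensor at every virtuality, eqs.~\eqref{main} and \eqref{hel}. The bound is attained at every virtuality by ideal gases.
\end{itemize}
The only UV input is \eqref{LC}, which we have motivated but not derived from more basic principles. We have also not determined when equality holds. It would be interesting to know whether any weight can escape to infinite frequency in a fully interacting medium.

\begin{itemize}
\item[(2)] Framids do not arise under our assumptions, and the galileid patterns are either invisible to local operators or incompatible with a homogeneous stress-energy tensor. The four patterns left are the four that have been observed.
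\end{itemize}
Ref.~\cite{zoo} considered the idea that condensed matter must be made of ``stuff'', and set it aside because superfluids have no positional degrees of freedom. Our results give a version of that idea that does cover superfluids. What a medium needs is inertia, measured by $\rho+p$.

\begin{itemize}
\item[(3)] A superfluid with any equation of state obeys the positivity bound \eqref{lambda}. The ghost condensate is excluded, and the cutoff of subluminal scalar modes is limited by \eqref{species}.
\end{itemize}
The computation in appendix \ref{app:pp} can be repeated for solids, supersolids and type-II superfluids, and should give similar bounds. Media with small $\rho+p$ are common in models of inflation and dark energy, so it would also be worthwhile to extend the argument to curved space with dynamical gravity. Our results, as they stand, apply to flat space.

\appendix

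\section{The weight of the superfluid phonon}\label{app:pp}

The source for $T_{nn}$ on our integration line is a plane-fronted wave,
\be
g_{\mu\nu}=\eta_{\mu\nu}+h\,n_\mu n_\nu \; , \qquad h\propto e^{-i\omega t+i\vec k\cdot\vec x} \; , \qquad \vec k=\omega\hat n+\vec q \; .
\ee
For this metric $\det g=-1$, $g^{\mu\nu}=\eta^{\mu\nu}-h\,n^\mu n^\nu$, and ${\cal R}=0$. So $\lambda_4$ drops out. The linear coupling is $\frac12h\,T_{nn}$. If we write the on-shell quadratic Lagrangian as $\frac18G\,|h|^2$, then $G$ is the response function and $\sigma_{nn}=2\,{\rm Im}\,G$. A pole
\be \label{pole}
G=\frac{Z}{\omega_q^2-\omega^2}
\ee
contributes $Z$ to the left-hand side of \eqref{main}.

Normalize the phase so that $\psi=t+\pi$. Since $n\cdot\partial\pi=0$,
\be
X=1+\delta X-(\partial\pi)^2 \; , \qquad \delta X=h-2i\omega\pi \; .
\ee
With $w=2P'$ and $\kappa\equiv c^{-2}-1=2P''/P'$, the leading quadratic Lagrangian is
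\be \label{L2}
{\cal L}_2=\frac w2\Big[-q^2|\pi|^2+\frac\kappa4\,|\delta X|^2\Big] \; .
\ee
The equation of motion is $\pi=i\kappa\omega\,\delta X/(2q^2)$, which gives
\be \label{LO}
\delta X=\frac{q^2\,h}{q^2-\kappa\omega^2} \; , \qquad G=\frac{w\,q^2}{q^2/\kappa-\omega^2} \; .
\ee
Thus $Z=w\,q^2$ at leading order.

To first order in the $\lambda_i$, it is enough to evaluate the new terms on this solution:
\be
\tfrac18\,\delta G\,|h|^2=\lambda_1|\Theta|^2+\lambda_2|\Theta_{ij}|^2+\lambda_3|a_i|^2 \; .
\ee
To linear order $a_i=-\frac i2k_i\,\delta X$ and $\Theta_{ij}=-\partial_i\partial_j\pi+\Gamma^0_{ij}$. Using $\Gamma^0_{ij}=\frac{i}{2\omega}(k_ik_j-q_iq_j)\,h$, we find
\be
\Theta_{ij}=\frac{i}{2\omega}\big(k_ik_j\,\delta X-q_iq_j\,h\big) \; ,
\ee
which is regular at $\omega=0$. So $\delta G$ is a rational function of $\omega^2$, singular only at the phonon pole. At large $\omega$ we have $\delta X\to-q^2h/(\kappa\omega^2)$, and
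\be
\big\{|\Theta|^2,\;|\Theta_{ij}|^2,\;|a_i|^2\big\}\ \to\ \frac{q^4|h|^2}{4\omega^2}\,\Big\{\Big(1+\frac1\kappa\Big)^2,\;1+\frac1{\kappa^2},\;\frac1{\kappa^2}\Big\} \; .
\ee
Since $\delta G$ vanishes at infinity, its only effect is to shift $Z$ and $\omega_q$ in \eqref{pole}. The shift in $Z$ is minus the coefficient of $1/\omega^2$. (This is just a way to extract the residue of a rational function, and does not use the effective theory at high frequency.) Substituting $1/\kappa=c^2/(1-c^2)$ gives \eqref{Z}.

Finally, consider a complex scalar $\Phi=r\,e^{i\mu\psi}/\sqrt2$ with potential $V(r)$, at tree level. Here $w=\mu^2r_0^2$, and the radial fluctuation adds
\be
\mu^2r_0\,\delta r\,\delta X-\tfrac12(q^2+m^2)\,\delta r^2 \; , \qquad m^2=V''(r_0)-\mu^2 \; ,
\ee
to the first term of \eqref{L2}. Integrating it out exactly gives back \eqref{L2}, with $\kappa=4\mu^2/(q^2+m^2)$. This is independent of $\omega$, so \eqref{LO} holds and $Z=w\,q^2$ for all $q$.

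\section{Pairs of slow quanta}\label{app:pairs}

By rotational invariance about $\vec k$, $\sigma_2$ is also the spectral function of $T^{ab}$. A transverse traceless metric perturbation does not source the phonon. So, at leading order, the matrix element between the ground state and two $\phi$ quanta comes from the term $T^{ab}=c_\phi^2\,\partial_a\phi\,\partial_b\phi$ of \eqref{spect}.

Take first $c_\phi=1$ and $\vec k=0$. The amplitude to create momenta $\pm\vec P$ is $2P_aP_b$, with $|\vec P|=\omega/2$. The two-body phase space for identical particles is $1/(16\pi)$, and the angular average of $P_a^2P_b^2$ is $|\vec P|^4/15$. Hence
\be
\sigma_2=\frac1{16\pi}\cdot\frac{4}{15}\Big(\frac\omega2\Big)^4=\frac{\omega^4}{960\pi} \; .
\ee
$T^{ab}$ is invariant under boosts along $\vec k$, so at non-zero momentum $\omega^4$ is replaced by $(\omega^2-k^2)^2$. For general speed, the rescaling $\vec x=c_\phi\,\tilde{\vec x}$, $\phi=c_\phi^{-3/2}\tilde\phi$ maps the problem to the previous one. It gives $T^{ab}=c_\phi^{-3}\,\tilde T^{ab}$ and a factor $c_\phi^3$ from the Fourier transform, which yields \eqref{pairs}. For $\omega<c_\phi\Lambda$ both quanta have momentum below $\Lambda$.

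\end{document}
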